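# Steiner Trees under Random Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ terminals in $\mathbb{R}^d$, how many dimensions must a random projection keep to preserve the length of the shortest network connecting them? The Johnson–Lindenstrauss lemma gives $O(\varepsilon^{-2}\log n)$ for accuracy $1\pm\varepsilon$. For several other geometric problems, $\log n$ can be replaced by the doubling dimension $\lambda$ of the input. Steiner trees pose an extra difficulty, since their branch points may lie anywhere in space.

We show that a Gaussian projection to $O(\varepsilon^{-2}(\lambda+\log\frac1\varepsilon))$ dimensions preserves the length of the Steiner minimal tree, with no dependence on $n$ or $d$. Moreover, every Steiner tree of the projected terminals can be lifted in polynomial time to one for the original terminals that is at most $1+\varepsilon$ times as long. We also prove that Gaussian projections need $\Omega(\lambda/\varepsilon^2)$ dimensions, so the bound is tight whenever $\lambda\ge\log\frac1\varepsilon$.

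## 1 Introduction

A Steiner minimal tree of a finite set $P\subset\mathbb{R}^d$ is a shortest network that connects $P$ and may branch at arbitrary extra points. Computing one is among the oldest problems in geometric optimization [8]. It has a polynomial-time approximation scheme in every fixed dimension [1], but is NP-hard to approximate within some constant factor in dimension $O(\log n)$ [2].

In this paper we ask how far the dimension can be reduced when the terminals are intrinsically low dimensional. The map is chosen without looking at the data, and nothing is assumed about the branch points.

**Problem Definition.** A *Steiner tree* for $P$ is a finite tree whose vertices are placed in $\mathbb{R}^d$ and include the points of $P$, called *terminals*. The other vertices are *Steiner points*. Distinct vertices may share a position. We write $\mathrm{len}(N)$ for the total Euclidean length of an edge set $N$, and $\mathrm{smt}(P)$ for the least length of a Steiner tree. The minimum spanning tree length satisfies $\mathrm{mst}(P)\le2\,\mathrm{smt}(P)$. We assume $|P|\ge2$, and $\log$ has base 2.

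For $a\in P$, let $B(a,R)$ be the set of points of $P$ within distance $R$ of $a$. The set $P$ has *doubling dimension* at most $\lambda$ if every such ball is covered by $2^\lambda$ such balls of half the radius. We always take $\lambda\ge1$, and note that $\lambda=\log|P|$ is always valid.

A *Gaussian projection* is a map $\Pi=G/\sqrt m$, where $G\in\mathbb{R}^{m\times d}$ has independent standard normal entries. The goal is to find the least $m$ for which $\mathrm{smt}(\Pi P)\in(1\pm\varepsilon)\,\mathrm{smt}(P)$ with good probability. Running times count arithmetic operations on reals, including square roots.

**Known Results.** For $m=O(\varepsilon^{-2}\log n)$, all distances between terminals are preserved [12]. Kirszbraun's extension theorem [13] then carries Steiner points between the two spaces, as spelled out in [2]. To our knowledge this was the best bound for accuracy $1\pm\varepsilon$, even for constant $\lambda$. The argument does not extend to dimensions depending only on $\lambda$, where linear maps cannot preserve all distances [11].

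The closest result is by Narayanan, Silwal, Indyk and Zamir [17]. They preserve the minimum spanning tree in dimension $O(\varepsilon^{-2}(\lambda\log\frac1\varepsilon+\log\log n))$. This still depends on $n$, and it determines $\mathrm{smt}(P)$ only up to a constant factor.

**Related Work.** Target dimensions depending only on $\lambda$ and $\varepsilon$ are known for nearest neighbor search [11], uniform facility location [10], and several maximization problems [7]. Huang, Jiang, Krauthgamer and Yue [10] describe the search for such bounds as a general program. They identify solutions that use points of the ambient space as a central difficulty. The approximation scheme of [6] for doubling metrics likewise needs the Steiner points to lie in the doubling space.

Makarychev, Makarychev and Razenshteyn [16] used Kirszbraun's theorem to pull cluster centers back through a random projection. Lee, Li, Musco, Phillips and Tai [14] used it for the mode of a kernel density estimate, and showed that one weighted averaging step can replace the extension in the algorithm. Our Lemma 7 is a version of that technique for trees.

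**Our Approach and Result.** When $m$ is independent of $n$, many pairs of terminals are contracted, and the inverse of $\Pi$ has no useful Lipschitz extension. We therefore rebuild the projected tree so that no contracted pair lies in a common *full component*, that is, a subtree held together by Steiner points. Each component can then be lifted separately.

The rebuilding is one minimum spanning tree computation, in which some marked edges of a light spanner of $P$ are available for free (Section 2). The cycle property, which is also used in [17], forces contracted pairs into different components. We then pay for the marked edges. Each spanner edge is marked with tiny probability, and the whole spanner has length $2^{O(\lambda)}\mathrm{mst}(P)$ regardless of how many distance scales $P$ has (Section 3). This is what removes the dependence on $n$.

**Theorem 1 (Dimension reduction).** *There is an absolute constant $C$ with the following property. Let $0<\varepsilon,\delta<\frac12$, let $P\subset\mathbb{R}^d$ be finite with doubling dimension at most $\lambda$, and let*
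$$m\ \ge\ C\varepsilon^{-2}\Big(\lambda+\log\frac1{\varepsilon\delta}\Big).$$
*With probability at least $1-\delta$, both of the following hold.*

*(a) $\mathrm{smt}(\Pi P)\le(1+\varepsilon)\,\mathrm{smt}(P)$.*

*(b) Every Steiner tree $N'$ for $\Pi P$ can be converted in polynomial time into a Steiner tree $N$ for $P$ with $\mathrm{len}(N)\le(1+\varepsilon)\,\mathrm{len}(N')$.*

*In particular, $\mathrm{smt}(\Pi P)\in(1\pm\varepsilon)\,\mathrm{smt}(P)$.*

**Theorem 2 (Lower bound).** *There are absolute constants $c,C_0,n_0>0$ with the following property. Let $n\ge n_0$ be even, let $m\ge C_0\log n$, and let $P=\{e_1,\dots,e_n\}$ be the standard basis of $\mathbb{R}^n$. With probability at least $0.99$,*
$$\mathrm{smt}(\Pi P)\le\Big(1-c\sqrt{\tfrac{\log n}{m}}\Big)\mathrm{smt}(P).$$

Theorem 2 implies that Gaussian projections need $\Omega(\lambda/\varepsilon^2)$ dimensions (Section 5). For constant $\delta$, the two bounds differ only by the additive term $\varepsilon^{-2}\log\frac1\varepsilon$. We do not know whether this term is needed when $\lambda$ is much smaller than $\log\frac1\varepsilon$.

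**Corollary 3 (Approximation scheme).** *For fixed $\lambda$ and $\varepsilon$, there is a randomized algorithm, polynomial in $n$ and $d$, that finds a $(1+\varepsilon)$-approximate Steiner minimal tree for any $n$ terminals in $\mathbb{R}^d$ of doubling dimension at most $\lambda$. The Steiner points are unrestricted.*

## 2 Steiner tree lifting via a light spanner

This section is deterministic. Here $\Pi$ is any linear map that is injective on $P$, which a Gaussian projection is with probability 1.

We use three tools. A *2-spanner* of $P$ is a graph on $P$, with Euclidean edge lengths, in which any two points $p,q$ are joined by a path of length at most $2\|p-q\|$. Spanners of constant relative weight in doubling metrics are due to Gottlieb [9]. We need the following bound of Borradaile, Le and Wulff-Nilsen, who prove it for the greedy spanner.

**Lemma 4 ([4]).** *If $P$ has doubling dimension at most $\lambda$, one can compute in polynomial time a 2-spanner $S$ of $P$ with $\mathrm{len}(S)\le2^{C_1\lambda}\,\mathrm{mst}(P)$, where $C_1$ is an absolute constant.*

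A *Steiner path* is a path between two terminals whose interior vertices are all Steiner points. The next lemma is a form of the construction of Borchers and Du [3]. We prove it in Appendix A.

**Lemma 5.** *Given a Steiner tree $N'$ and an integer $r\ge1$, one can compute in polynomial time a Steiner tree $N_1$ for the same terminals such that $\mathrm{len}(N_1)\le(1+\frac1r)\,\mathrm{len}(N')$ and every Steiner path of $N_1$ has at most $2r$ edges.*

**Theorem 6 (Kirszbraun [13]).** *Every $\kappa$-Lipschitz map from a subset of $\mathbb{R}^m$ to $\mathbb{R}^d$ extends to a $\kappa$-Lipschitz map on all of $\mathbb{R}^m$.*

We will not need to compute the extension. One step of Smith's averaging iteration [18], with weights read off the projected tree, does at least as well.

**Lemma 7.** *Let $Q\subseteq P$ be nonempty, with $\|p-q\|\le\kappa\|\Pi p-\Pi q\|$ for all $p,q\in Q$. Let $K$ be a Steiner tree for $\Pi Q$. By solving a linear system, one can place the vertices of $K$ in $\mathbb{R}^d$, with each terminal $\Pi p$ at $p$, so that the total length is at most $\kappa\,\mathrm{len}(K)$.*

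*Proof.* Contract the edges of length zero. No two terminals are merged, since $\Pi$ is injective on $P$. Let $\ell_{uv}>0$ be the length in $\mathbb{R}^m$ of each remaining edge $uv$. Fix the terminals at their points of $Q$, and choose the other positions $x_v\in\mathbb{R}^d$ to minimize
$$\mathcal E(x)=\sum_{uv}\frac{\|x_u-x_v\|^2}{\ell_{uv}}.$$
The minimizer solves a linear system: each Steiner point is the average of its neighbors with weights $1/\ell_{uv}$.

By Theorem 6, the map $\Pi p\mapsto p$ has a $\kappa$-Lipschitz extension. Applying it to the vertices of $K$ gives a feasible placement with $\mathcal E\le\kappa^2\,\mathrm{len}(K)$. The minimizer $x$ obeys the same bound, so by Cauchy–Schwarz,
$$\sum_{uv}\|x_u-x_v\|\le\sqrt{\mathrm{len}(K)\,\mathcal E(x)}\le\kappa\,\mathrm{len}(K).\qquad\square$$

### 2.1 Algorithm for Lifting a Projected Tree

Fix $0<\varepsilon\le\frac1{10}$, and put $r=\lceil1/\varepsilon\rceil$ and $h=2r$. Let $S$ be the spanner of Lemma 4. For each pair $p,q\in P$, fix a shortest path $\gamma(p,q)$ in $S$. For an edge $f=ab$ of $S$, write $\|\Pi f\|=\|\Pi a-\Pi b\|$.

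**Definition 8.** A pair $p,q\in P$ is *contracted* if $\|\Pi p-\Pi q\|<(1-\varepsilon)\|p-q\|$. An edge $f$ of $S$ is *marked* if, for some contracted pair $p,q$,
$$f\in\gamma(p,q)\qquad\text{and}\qquad\|\Pi f\|\ge\frac{\|\Pi p-\Pi q\|}{h}.$$
Let $F$ be the set of marked edges.

The *full components* of a Steiner tree are the subtrees obtained by splitting it at every terminal. Each is either a single edge between two terminals, or a maximal connected set of Steiner points together with all incident edges. Any two terminals of a full component are joined within it by a Steiner path.

> **Algorithm 1: Lifting a Steiner tree**
>
> **input:** $P$, $\Pi$, $\varepsilon$, and a Steiner tree $N'$ for $\Pi P$
>
> 1. Compute $S$ and $F$.
> 2. Apply Lemma 5 to $N'$ to obtain $N_1$.
> 3. Identify each $p\in P$ with the terminal $\Pi p$, and form the graph $N_1\cup S$. Give each edge of $F$ weight $0$. Give every other edge its length in $\mathbb{R}^m$ as its weight.
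> 4. Compute a minimum spanning tree $T$ of this graph.
> 5. Place each edge of $T\cap F$ between its endpoints in $\mathbb{R}^d$. Place every other full component of $T$ in $\mathbb{R}^d$ by Lemma 7.
> 6. **return** the resulting tree $N$.

The following lemma shows that Step 5 loses very little.

**Lemma 9.** *A full component of $T$ that is not an edge of $F$ contains no contracted pair of terminals.*

*Proof.* Suppose it contains a contracted pair $p,q$, and put $\tau=\|\Pi p-\Pi q\|>0$. The path from $p$ to $q$ in $T$ is a Steiner path with no edge of $F$. It is either a single edge, or all its edges touch Steiner points and so belong to $N_1$. In both cases it has at most $h$ edges. Its total weight is at least $\tau$, so it has an edge $e$ of weight at least $\tau/h$.

Every edge $f$ of $\gamma(p,q)$ has weight less than $\tau/h$. Indeed, if $\|\Pi f\|\ge\tau/h$, then $f$ is marked and has weight $0$.

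Deleting $e$ from $T$ separates $p$ from $q$, so some edge $f$ of $\gamma(p,q)$ joins the two sides. Then $T-e+f$ is a spanning tree of smaller weight, a contradiction. $\square$

**Theorem 10.** *Algorithm 1 runs in polynomial time and returns a Steiner tree $N$ for $P$ with*
$$\mathrm{len}(N)\le\frac{1+\varepsilon}{1-\varepsilon}\,\mathrm{len}(N')+\mathrm{len}(F),$$
*where $\mathrm{len}(F)$ is measured in $\mathbb{R}^d$.*

*Proof.* The running time is clear. Since $N_1$ is a spanning tree of $N_1\cup S$, the weight of $T$ is at most $\mathrm{len}(N_1)\le(1+\varepsilon)\,\mathrm{len}(N')$.

By Lemma 9, we may apply Lemma 7 with $\kappa=1/(1-\varepsilon)$ to every full component that is not an edge of $F$. Different components share only terminals, and each terminal is placed at its own point of $P$. So the placements agree and form a Steiner tree for $P$. The edges of $T\cap F$ add at most $\mathrm{len}(F)$. $\square$

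## 3 Bounding the marked edges

Now let $\Pi$ be a Gaussian projection. The set $F$ depends on $\Pi$ but not on $N'$. The spanner $S$ and the paths $\gamma(p,q)$ depend on neither.

We need two estimates for a single ball, in the spirit of those of Indyk and Naor [11]. Their proofs are in Appendix A.

**Lemma 11.** *There is an absolute constant $C_2\ge1$ such that, for all $a\in P$, $R>0$ and $u\ge\sqrt\lambda$, with probability at least $1-2e^{-u^2}$,*
$$\big|\,\|\Pi p-\Pi q\|-\|p-q\|\,\big|\le\frac{C_2\,uR}{\sqrt m}\qquad\text{for all }p,q\in B(a,R).$$

**Lemma 12.** *There is an absolute constant $0<\eta_0\le\frac1{100}$ with the following property. Let $m\ge48\lambda$, $0<\eta\le\eta_0$, $a\in P$ and $t>0$. The probability that some $p,q\in B(a,4t)$ satisfy $\|p-q\|\ge t$ and $\|\Pi p-\Pi q\|\le\eta t$ is at most $\eta^{m/4}$.*

A spanner edge can lie on paths $\gamma(p,q)$ of arbitrarily many length scales. However, only $O(\log h)$ scales can mark it through a mild contraction. At all larger scales, marking requires a near collision, and these probabilities decay geometrically.

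**Theorem 13.** *There are absolute constants $C_3,c_3>0$ such that, if $m\ge C_3\lambda/\varepsilon^2$, then every edge of $S$ is marked with probability at most $C_3\log(1/\varepsilon)\,e^{-c_3\varepsilon^2m}$.*

*Proof.* Fix an edge $f=ab$ of length $\ell$. Put
$$t_j=2^{j-1}\ell\quad(j\ge0),\qquad J=\lceil\log(4h/\eta_0)\rceil.$$
Suppose a contracted pair $p,q$ marks $f$. The path $\gamma(p,q)$ contains $f$ and has length at most $2\|p-q\|$. Hence $\|p-q\|\ge\ell/2$, and both $p$ and $q$ are within $2\|p-q\|$ of $a$. So for some $j\ge0$,
$$t_j\le\|p-q\|<2t_j\qquad\text{and}\qquad p,q\in B(a,4t_j).$$
One of three cases occurs.

*Case 1: $j<J$.* The distance between $p$ and $q$ shrinks by more than $\varepsilon t_j$. Apply Lemma 11 with $R=4t_j$ and $u=\varepsilon\sqrt m/(4C_2)$, which is at least $\sqrt\lambda$ if $C_3\ge16C_2^2$. Summing over $j<J$, this case has probability at most $2J\exp(-\varepsilon^2m/(16C_2^2))$.

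*Case 2: $\|\Pi f\|>2\ell$.* The ratio $\|\Pi f\|/\ell$ has mean at most $1$ and is a $(1/\sqrt m)$-Lipschitz function of $G$. By Gaussian concentration, this case has probability at most $e^{-m/2}$.

*Case 3: $j\ge J$ and $\|\Pi f\|\le2\ell$.* By Definition 8,
$$\|\Pi p-\Pi q\|\le h\|\Pi f\|\le2h\ell=4h\,2^{-j}\,t_j\le\eta_0\,2^{J-j}\,t_j.$$
By Lemma 12, this case has probability at most
$$\sum_{i\ge0}(\eta_0\,2^{-i})^{m/4}\le2\eta_0^{m/4}\le2e^{-m}.$$

Since $J=O(\log\frac1\varepsilon)$, adding the three bounds proves the theorem. $\square$

## 4 Final Results for Doubling Terminals

We now combine the lifting algorithm with the bound on the marked edges.

### 4.1 Dimension Reduction

**Theorem 14 (restated Theorem 1).** *If $m\ge C\varepsilon^{-2}(\lambda+\log\frac1{\varepsilon\delta})$, then with probability at least $1-\delta$, we have $\mathrm{smt}(\Pi P)\le(1+\varepsilon)\,\mathrm{smt}(P)$, and every Steiner tree $N'$ for $\Pi P$ lifts in polynomial time to a Steiner tree $N$ for $P$ with $\mathrm{len}(N)\le(1+\varepsilon)\,\mathrm{len}(N')$.*

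*Proof.* Let $L=\mathrm{smt}(P)$, and fix a Steiner minimal tree for $P$. Its image under $\Pi$ is a Steiner tree for $\Pi P$. As a function of $G$, the length of the image has mean at most $L$ and is $(L/\sqrt m)$-Lipschitz in the Frobenius norm. So it exceeds $(1+\varepsilon)L$ with probability at most $e^{-\varepsilon^2m/2}\le\delta/2$.

For the lifting, run Algorithm 1 with parameter $\varepsilon'=\varepsilon/5\le\frac1{10}$. By Lemma 4, Theorem 13 and $\mathrm{mst}(P)\le2L$,
$$\mathbb{E}\,\mathrm{len}(F)\le2^{C_1\lambda}\cdot2L\cdot C_3\log(1/\varepsilon')\,e^{-c_3\varepsilon'^2m}\le\frac{\varepsilon'\delta}{2}\,L,$$
provided $C$ is large enough. By Markov's inequality, $\mathrm{len}(F)\le\varepsilon'L$ with probability at least $1-\delta/2$. This event does not involve $N'$.

Suppose it holds, and let $N$ be the output on any input $N'$. Since $L\le\mathrm{len}(N)$, Theorem 10 gives
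$$\mathrm{len}(N)\le\frac{1+\varepsilon'}{1-\varepsilon'}\,\mathrm{len}(N')+\varepsilon'\,\mathrm{len}(N).$$
Rearranging,
$$\mathrm{len}(N)\le\frac{1+\varepsilon'}{(1-\varepsilon')^2}\,\mathrm{len}(N')\le(1+5\varepsilon')\,\mathrm{len}(N').\qquad\square$$

Taking $N'$ to be optimal gives $\mathrm{smt}(\Pi P)\ge\mathrm{smt}(P)/(1+\varepsilon)$, which completes Theorem 1.

### 4.2 Approximation Scheme

*Proof of Corollary 3.* Project as in Theorem 1, with accuracy $\varepsilon/7$ and $\delta=\frac1{10}$. The dimension $m$ depends only on $\lambda$ and $\varepsilon$. In this fixed dimension, Arora's algorithm [1] finds a $(1+\varepsilon/7)$-approximate Steiner tree in polynomial time. Lift it with Algorithm 1. With probability at least $0.9$, the result has length at most $(1+\varepsilon/7)^3\,\mathrm{smt}(P)\le(1+\varepsilon)\,\mathrm{smt}(P)$. $\square$

## 5 Lower Bound for the Regular Simplex

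Let $P=\{e_1,\dots,e_n\}$ with $n\ge4096$ even, and let $L=\mathrm{smt}(P)$. Since $\mathrm{mst}(P)=\sqrt2(n-1)$, we have $n/2\le L\le\sqrt2(n-1)$.

Our argument does not need to identify the Steiner minimal tree of the simplex. We show that any such tree gets shorter, to first order, when the pairs of a suitable perfect matching move closer. We then use the symmetry of the simplex to send those pairs to pairs that $\Pi$ contracts.

Fix a Steiner minimal tree $T$ with no edge of length zero. We use three standard facts [8]:

- All vertices of $T$ lie in the convex hull of $P$.
- All degrees are at most 3.
- At each Steiner point, the unit vectors along the incident edges sum to zero.

For an edge $e$, let $b_e\in\mathbb{R}^n$ be the difference of its endpoints. The coordinates of $b_e$ sum to zero. Define
$$\Omega=\sum_e\frac{b_eb_e^{\mathsf T}}{\|b_e\|},\qquad\text{so that}\quad\operatorname{tr}\Omega=L.$$

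**Lemma 15.** *There is a perfect matching $M_0$ of $\{1,\dots,n\}$ with $\sum_{ij\in M_0}\Omega_{ij}\le-n/2048$.*

*Proof.* For a vertex $v$, let $\varphi_v=\sum_w(v-w)/\|v-w\|$, where $w$ ranges over the neighbors of $v$. Grouping terms by edges gives $\Omega=\sum_v\varphi_vv^{\mathsf T}$. Since $\varphi_v=0$ at Steiner points, the $i$th column of $\Omega$ is $\varphi_{e_i}$. Every vertex has nonnegative coordinates, so $\Omega_{ij}\le0$ for $i\ne j$.

Root $T$ at a leaf, so that each vertex has at most two children. Repeatedly detach a minimal rooted subtree with at least 128 terminals. This cuts at most $n/128$ edges. It splits $T$ into parts with at most 255 terminals each.

Consider a part $U$ whose terminals have index set $I$, and let $\partial U$ be the number of edges leaving it. Then $\Omega\mathbf 1_I=\sum_{v\in U}\varphi_v$. The edges inside $U$ cancel, so this is a sum of $\partial U$ unit vectors. Hence
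$$\mathbf 1_I^{\mathsf T}\Omega\mathbf 1_I\le\sqrt{|I|}\;\partial U\le16\,\partial U.$$
Summed over all parts, this is at most $16\cdot2n/128=n/4$. Subtracting the diagonal,
$$\sum_I\ \sum_{\substack{i,j\in I\\ i<j}}\Omega_{ij}\le\frac{n/4-L}{2}\le-\frac n8.$$
The pairs in this sum form disjoint cliques of size at most 255, so they split into 255 matchings. One of these has sum at most $-n/2048$. Extending it to a perfect matching adds only nonpositive terms. $\square$

**Lemma 16.** *Let $Y=\{y_1,\dots,y_n\}\subset\mathbb{R}^m$, and let $M$ be a perfect matching of the indices. Let $\bar D$, $D_M$ and $D'$ be the averages of $\|y_i-y_j\|^2$ over all pairs, the pairs in $M$, and the pairs outside $M$, respectively. Then*
$$\mathrm{smt}(Y)\le\frac L2+\frac{\bar DL}4-\beta\,(D'-D_M),$$
*where $\beta\ge n/8192$ does not depend on $Y$ or $M$.*

*Proof.* Let $\sigma$ be a uniformly random permutation taking $M_0$ to $M$. The linear map $A$ with $Ae_i=y_{\sigma(i)}$ takes $T$ to a Steiner tree for $Y$. If the coordinates of $b$ sum to zero, then
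$$\|Ab\|^2=-\sum_{i<j}b_ib_j\|y_{\sigma(i)}-y_{\sigma(j)}\|^2\qquad\text{and}\qquad-\sum_{i<j}b_ib_j=\frac{\|b\|^2}2.$$
A pair in $M_0$ is sent to a uniform pair in $M$, and any other pair to a uniform pair outside $M$. With $\Delta=D'-D_M$, it follows that
$$\mathbb{E}_\sigma\|Ab\|^2=\frac{D'\|b\|^2}{2}+\Delta\sum_{ij\in M_0}b_ib_j.$$
Apply $\|Ab\|\le\frac12\big(\|b\|+\|Ab\|^2/\|b\|\big)$ to each $b_e$, sum over the edges, and take expectations:
$$\mathrm{smt}(Y)\le\frac L2+\frac{D'L}4+\frac\Delta2\sum_{ij\in M_0}\Omega_{ij}.$$
A fraction $1/(n-1)$ of all pairs lies in $M$, so $D'=\bar D+\Delta/(n-1)$. Substituting gives the claimed inequality with
$$\beta=-\frac12\sum_{ij\in M_0}\Omega_{ij}-\frac{L}{4(n-1)}\ge\frac n{4096}-\frac{\sqrt2}4\ge\frac n{8192}.\qquad\square$$

**Theorem 17 (restated Theorem 2).** *For even $n\ge n_0$ and $m\ge C_0\log n$, with probability at least $0.99$, we have $\mathrm{smt}(\Pi P)\le\big(1-c\sqrt{(\log n)/m}\big)L$.*

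*Proof.* The points $y_i=\Pi e_i$ are independent $N(0,I/m)$ vectors, so $\mathbb{E}\bar D=2$. Build $M$ greedily. For $i=1,\dots,n/2$ in turn, match $i$ to the unmatched index $M(i)>n/2$ that maximizes $\langle y_i,y_{M(i)}\rangle$. Then
$$\mathbb{E}D_M=2-\frac4n\sum_{i\le n/2}\mathbb{E}\langle y_i,y_{M(i)}\rangle.$$

Condition on all $y_j$ with $j>n/2$ or $j<i$. Then $\langle y_i,y_{M(i)}\rangle$ is a maximum of centered Gaussians, so its conditional expectation is nonnegative.

If $C_0$ is large enough, a union bound shows that with probability at least $\frac12$, the points $y_j$ with $j>n/2$ are pairwise at distance at least $1$. For $i\le n/4$, at least $n/4$ of them are still unmatched. On this event, Sudakov's minoration inequality [19] bounds the conditional expectation from below by a constant times $\sqrt{(\log n)/m}$. Hence, for an absolute constant $c_4>0$,
$$\mathbb{E}(\bar D-D_M)\ge c_4\sqrt{(\log n)/m}.$$

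Since $D'-D_M=\frac{n-1}{n-2}(\bar D-D_M)$, Lemma 16 gives
$$\mathbb{E}\,\mathrm{smt}(\Pi P)\le L-2c_5\,n\sqrt{(\log n)/m},\qquad c_5=c_4/16384.$$

Moving the terminals by vectors $z_i$ changes $\mathrm{smt}$ by at most $\sum_i\|z_i\|$. So $\mathrm{smt}(\Pi P)$ is a $\sqrt{n/m}$-Lipschitz function of $G$. It exceeds its mean by $c_5n\sqrt{(\log n)/m}$ with probability at most $\exp(-c_5^2\,n\log n/2)$, which is below $0.01$ for large $n_0$. Since $L\le\sqrt2\,n$, the theorem follows with $c=c_5/\sqrt2$. $\square$

To deduce the $\Omega(\lambda/\varepsilon^2)$ bound, let $\varepsilon$ be below and $\lambda$ above suitable absolute constants. Suppose $m\le c'\lambda/\varepsilon^2$ for a small constant $c'$.

If $m$ exceeds a suitable constant, let $n$ be the largest power of two with $\log n\le\min\{\lambda,\,m/C_0\}$. Then $n\ge n_0$, the simplex has doubling dimension at most $\lambda$, and $c\sqrt{(\log n)/m}>\varepsilon$. So by Theorem 2 the projection fails with probability at least $0.99$.

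Otherwise $m$ is bounded, and even a two-point set has its length preserved within $1\pm\varepsilon$ with probability only $O(\varepsilon)$.

## A Technical Proofs

**Lemma 18 (restated Lemma 5).** *A Steiner tree $N'$ can be converted in polynomial time into a Steiner tree $N_1$ for the same terminals, of length at most $(1+\frac1r)\,\mathrm{len}(N')$, whose Steiner paths have at most $2r$ edges.*

*Proof.* We first normalize $N'$ without increasing its length:

1. Repeatedly delete Steiner leaves.
2. Replace each terminal by a Steiner point at the same position, and attach the terminal to it by an edge of length zero.
3. Split vertices of degree above three using edges of length zero, and shortcut vertices of degree two.
4. Subdivide one edge and take the new vertex as the root.

The leaves are now exactly the terminals, and every other vertex has a left and a right child.

For an internal vertex $v$, walk to its left child, and then to right children until reaching a leaf $\pi(v)$. These walks are edge-disjoint: any edge determines its walk by going upward to the first left edge. Therefore
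$$\sum_v\|v-\pi(v)\|\le\mathrm{len}(N').$$
Choose $j\in\{0,\dots,r-1\}$ such that the internal vertices of depth congruent to $j$ modulo $r$ contribute at most $\mathrm{len}(N')/r$ to this sum. For each such vertex $v$ other than the root, replace the edge from its parent to $v$ by an edge from its parent to $\pi(v)$.

By the triangle inequality, this adds at most $\mathrm{len}(N')/r$ to the length. Since $\pi(v)$ is a descendant of $v$, induction from the leaves shows that the descendants of every vertex remain connected. The number of edges is unchanged, so the result is a tree.

Each connected set of Steiner points now spans at most $r$ consecutive depths. A Steiner path therefore has at most $2(r-1)$ edges between Steiner points, and two more at its ends. $\square$

**Lemma 19 (restated Lemma 11).** *For $u\ge\sqrt\lambda$, with probability at least $1-2e^{-u^2}$, every distance within $B(a,R)$ changes by at most $C_2uR/\sqrt m$.*

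*Proof.* For a bounded set $V$, let $w(V)=\mathbb{E}\sup_{v\in V}\langle g,v\rangle$, where $g$ is a standard Gaussian vector. The matrix deviation inequality [15] states that, with probability at least $1-2e^{-u^2}$,
$$\sup_{v\in V}\big|\,\|\Pi v\|-\|v\|\,\big|\le\frac{C'}{\sqrt m}\Big(w(V)+u\sup_{v\in V}\|v\|\Big),$$
for an absolute constant $C'$.

Take $X=B(a,R)$ and $V=X-X$. Then $\sup_{v\in V}\|v\|\le2R$ and $w(V)=2w(X)$. For every $i\ge0$, the set $X$ is covered by $2^{i\lambda}$ balls of radius $2^{-i}R$. Dudley's inequality [19] gives
$$w(X)=O\Big(\sum_{i\ge1}2^{-i}R\sqrt{i\lambda}\Big)=O(R\sqrt\lambda).$$
Since $\sqrt\lambda\le u$, the lemma follows. $\square$

**Lemma 20 (restated Lemma 12).** *For $m\ge48\lambda$ and $0<\eta\le\eta_0$, the probability that some $p,q\in B(a,4t)$ satisfy $\|p-q\|\ge t$ and $\|\Pi p-\Pi q\|\le\eta t$ is at most $\eta^{m/4}$.*

*Proof.* Choose $\eta_0\le\min\{\frac1{100},\frac1{2C_2}\}$ small enough that $1/(2C_2\eta)^2\ge\ln(1/\eta)$ for all $\eta\le\eta_0$. Cover $B(a,4t)$ by $k\le(8/\eta^2)^\lambda\le\eta^{-3\lambda}$ balls of radius $\eta^2t$ centered in $P$.

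Apply Lemma 11 to each of these balls with $u=\sqrt m/(2C_2\eta)\ge\sqrt\lambda$. Except with total probability $2ke^{-u^2}\le2\eta^{m-3\lambda}$, every point $p$ in a ball with center $b$ satisfies
$$\|\Pi p-\Pi b\|\le\eta^2t+\eta t/2\le\eta t.$$

Suppose this holds and $p,q$ are as in the statement. Let $b,b'$ be centers of balls containing them. Then $\|b-b'\|\ge t/2$ and
$$\|\Pi b-\Pi b'\|\le3\eta t\le6\eta\|b-b'\|.$$
For a fixed $v\ne0$ and $0<s<1$, the chi-squared lower tail bound [5] gives $\Pr[\|\Pi v\|\le s\|v\|]\le(s\sqrt e)^m$. Here $6\sqrt e\,\eta\le10\eta\le\eta^{1/2}$. So some pair of centers is contracted this much with probability at most $k^2\eta^{m/2}\le\eta^{m/2-6\lambda}$.

Since $m\ge48\lambda$, the total probability is at most
$$2\eta^{m-3\lambda}+\eta^{m/2-6\lambda}\le3\eta^{3m/8}\le\eta^{m/4}.\qquad\square$$
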